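# Integral Schur–Weyl duality for finite general linear groups and wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Doty and Martin proved Schur–Weyl duality between the symmetric group and the partition algebra over every commutative ring. We show that their theorem is the case $q=1$ of a theorem about $\mathrm{GL}_n(\mathbb F_q)$ acting on tensor powers of $R[\mathbb F_q^n]$, and we determine exactly for which $n,q,r,R$ duality holds in the $r$th power. We extend Donkin's generalisation in the same way. We also prove that duality is preserved by wreath products. This gives Schur–Weyl duality for the ramified and coloured partition algebras over every commutative ring.

## 1. Introduction

Let $R$ be a commutative ring, $G$ a finite group and $M$ an $RG$-module. Put
$$\operatorname{Bic}(M)=\operatorname{End}_{\operatorname{End}_G(M)}(M).$$
The module $M$ is *balanced* if $RG\to\operatorname{Bic}(M)$ is surjective. For a permutation group $(G,X)$, the centraliser of $G$ on $R[X]^{\otimes r}=R[X^r]$ has a basis indexed by the orbits on $X^{2r}$. So the substance of Schur–Weyl duality is that $R[X^r]$ is balanced. We write $G_S$ for the pointwise stabiliser of $S\subseteq X$.

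### Previous results

Bowman, Doty and Martin [BDM] proved that $R[\{1,\dots,n\}]^{\otimes r}$ is balanced for $S_n$ and for $S_{n-1}$, over every $R$. The kernel and image of the action are described in [BDM2, Dot].

The strongest generalisation I know is Donkin's [Don]. Using tilting modules, he treats sums of Young permutation modules indexed by sets of partitions closed upwards under dominance, and their analogues for Hecke algebras. Thangavelu and Dipper [TD] deduce a duality between Hecke algebras and $q$-partition algebras. All these results concern $S_n$ or its Hecke algebra.

The partition algebra has three well-known relatives:

- Knop's algebra of linear relations, for $\mathrm{GL}_n(\mathbb F_q)$ [Kn, EH];
- the ramified partition algebra, for $S_m\wr S_n$ [ME, BPW];
- Bloss's coloured partition algebra, for $H\wr S_n$ [Bl].

In characteristic zero their dualities follow from semisimplicity. To my knowledge, the integral and modular dualities proved below are new.

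### New results

Let $q$ be $1$ or a prime power. If $q>1$, put $V=\mathbb F_q^n$ and $G_n=\mathrm{GL}_n(\mathbb F_q)$. If $q=1$, put $V=\{1,\dots,n\}$ and $G_n=S_n$, and read "subspace", "dimension" and "ordered basis" as "subset", "cardinality" and "enumeration".

**Theorem A.** *Let $n,r\ge1$ and let $R$ be a commutative ring.*

1. *$R[V]^{\otimes r}$ is balanced for $G_n$ if and only if $q\in R^\times$, or $r\ge n$, or $(n,q)=(2,2)$.*
2. *If $q\in R^\times$, it is also balanced for the pointwise stabiliser of every subset of $V$ and, when $q>1$, for the affine group $\mathrm{AGL}_n(\mathbb F_q)$.*

The case $q=1$ gives both parts of the main theorem of [BDM].

We deduce Theorem A from a more general result. Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a partition with $|\lambda|\le n$. Let $\Omega_\lambda$ be the $G_n$-set of flags
$$V=V_0\supset V_1\supset\dots\supset V_l,\qquad \dim V_{i-1}-\dim V_i=\lambda_i,$$
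together with an ordered basis of $V_l$. Thus $\Omega_\emptyset$ is a regular orbit, and $\Omega_{(n-r)}$ is the set of independent $r$-tuples. Write $\mu\trianglerighteq\lambda$ if $\mu_1+\dots+\mu_i\ge\lambda_1+\dots+\lambda_i$ for all $i$; the sizes need not be equal. Explicit integers $d_\lambda$ are defined in (3.1) below.

**Theorem B.** *Let $\Sigma$ be an upward closed subset of the poset of partitions of size at most $n$, and let $q\in R^\times$. Then $M=\bigoplus_{\lambda\in\Sigma}R[\Omega_\lambda]$ is balanced, and $\operatorname{Bic}(M)$ is free of rank $\sum_{\lambda\in\Sigma}d_\lambda$.*

For $q=1$ this is Donkin's theorem for symmetric groups. For $q>1$, the modules with $|\lambda|=n$ lie within the scope of $q$-Schur algebra theory [BDK]. Tensor space also requires those with $|\lambda|<n$, which in general have non-unipotent constituents.

For a prime $\ell$, call a permutation group $(G,X)$ on a nonempty finite set *$\ell$-good* if $\mathbb F_\ell[X^r]$ is balanced for $G_S$, for all $S\subseteq X$ and $r\ge1$. If this holds for every prime $\ell\notin R^\times$, then all these dualities hold over $R$ (Lemma 2.1).

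**Theorem C.** *The wreath product $(H\wr K,\ X\times Y)$ is $\ell$-good if and only if $(H,X)$ and $(K,Y)$ are. The same holds for the direct product $(H\times K,\ X\sqcup Y)$.*

**Corollary D.** *For each row of the following table and every $r\ge1$, the images of the group algebra and of the diagram algebra in $\operatorname{End}_R(R[X]^{\otimes r})$ are each other's centralisers.*

| Group | $X$ | Diagram algebra | Ring |
|---|---|---|---|
| $\mathrm{GL}_n(\mathbb F_q)$ | $\mathbb F_q^n$ | linear relations | $q\in R^\times$ |
| $S_m\wr S_n$ | $\{1,\dots,m\}\times\{1,\dots,n\}$ | ramified partitions | any |
| $H\wr S_n$, $H$ any finite group | $H\times\{1,\dots,n\}$ | $H$-coloured partitions | any |

The proofs are dimension counts in the dual of $\operatorname{Bic}(M)$. They do not use the theorems of [BDM] or [Don]. The main difficulty for $q>1$ is a torsion-freeness statement, Proposition 4.1, which is trivial for $q=1$.

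## 2. Balanced modules

Let $M$ be free of finite rank over $R$. Define
$$C(M)=M^*\otimes_{\operatorname{End}_G(M)}M,\qquad c:C(M)\to R^G,\quad c(\varphi\otimes m)(g)=\varphi(gm).$$
Then $\operatorname{Hom}_R(C(M),R)=\operatorname{Bic}(M)$, and the transpose of $c$ is the action map. So over a field, $M$ is balanced if and only if $c$ is injective.

If $M=\bigoplus M_i$, then $C(M)$ is the quotient of $\bigoplus M_i^*\otimes M_i$ by the relations
$$\varphi f\otimes m=\varphi\otimes fm\qquad\bigl(f\in\operatorname{Hom}_G(M_i,M_j),\ m\in M_i,\ \varphi\in M_j^*\bigr).\tag{2.1}$$

The homomorphisms $M\to RG$ are exactly the maps $m\mapsto\sum_g\varphi(g^{-1}m)g$ with $\varphi\in M^*$. Hence the image of $c$ is identified with the *trace ideal* of $M$, the sum of the images of these homomorphisms. The trace ideal of $R[G/K]$ is the two-sided ideal generated by $\widehat K=\sum_{g\in K}g$.

The following base change lemma is of the same kind as those in [Don, Part I].

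**Lemma 2.1.** *Let $X$ be a finite $G$-set, and put $d=\dim\operatorname{Bic}(\mathbb Q[X])$.*

1. *For a field $k$, whether $k[X]$ is balanced depends only on $\operatorname{char}k$.*
2. *If $\mathbb F_\ell[X]$ is balanced for every prime $\ell\notin R^\times$, then $R[X]$ is balanced and $\operatorname{Bic}(R[X])$ is free of rank $d$.*
3. *Let $J$ be the trace ideal of $\mathbb Z[X]$. Suppose that $\mathbb ZG/J$ has $\ell$-torsion; equivalently, that the image of $\mathbb F_\ell G$ in $\operatorname{End}(\mathbb F_\ell[X])$ has dimension less than $d$. Then $R[X]$ is not balanced for any $R$ with $\ell\notin R^\times$.*

*Proof.* The orbit basis of the centraliser shows that $C(R[X])=R\otimes C(\mathbb Z[X])$. This gives (1).

Let $N$ be the product of the primes $\ell$ for which $\mathbb F_\ell[X]$ is not balanced; they all divide $|G|$. By Nakayama's lemma, a map from a finitely generated $\mathbb Z_{(\ell)}$-module to a finite free one is split injective if it is injective modulo $\ell$. So over $\mathbb Z[1/N]$ the map $c$ is injective with free cokernel. Base change and dualising give (2).

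Since $c$ is rationally injective, $C(\mathbb Z[X])\cong J\oplus(\text{torsion})$. Let $a_1,\dots,a_d$ be the elementary divisors of $J\subseteq\mathbb ZG$. The cokernel of $RG\to\operatorname{Bic}(R[X])$ then contains $\bigoplus R/a_iR$. Both forms of the hypothesis in (3) say that $\ell$ divides some $a_i$. ∎

**Lemma 2.2.** *Work over a field $k$.*

1. *Suppose that $M'$ is both a quotient and a submodule of a sum of copies of $M$. Then restriction $\operatorname{Bic}(M\oplus M')\to\operatorname{Bic}(M)$ is bijective.*
2. *Let $k$ be algebraically closed and $G=N\rtimes L$, with $N$ abelian of order invertible in $k$. Suppose that for every character $\chi$ of $N$, the eigenspace $M_\chi$ is balanced for the stabiliser $L_\chi$. Then $M$ is balanced.*

*Proof.* (1) This is standard [AF, §14]. An extension of $\theta\in\operatorname{Bic}(M)$ must satisfy $\theta'(\sum f_im_i)=\sum f_i\theta m_i$ for homomorphisms $f_i:M\to M'$. This formula is well defined, because the homomorphisms $h:M'\to M$ separate points and each $hf_i$ commutes with $\theta$. The pair $(\theta,\theta')$ then commutes with all endomorphisms of $M\oplus M'$.

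(2) We have $kG\cong\prod_\chi\operatorname{Mat}_{[L:L_\chi]}(kL_\chi)$, with $\chi$ running over orbit representatives. Correspondingly, $\operatorname{Bic}(M)\cong\prod_\chi\operatorname{Mat}_{[L:L_\chi]}(\operatorname{Bic}(M_\chi))$. ∎

By (1), balancedness of $k[X]$ is unaffected by adding an orbit whose stabiliser contains the stabiliser of a point of $X$. In particular, $k[X]$ is balanced if $X$ has a regular orbit. Also, adding fixed points to a nonempty $X$ does not affect whether $k[X^r]$ is balanced.

**Lemma 2.3.** *Let $0=C_0\to C_1\to\cdots$ be finite-dimensional vector spaces, with compatible maps $c_i$ to a finite-dimensional space $F$ that are eventually surjective. Put $a_i=\dim\operatorname{coker}(C_{i-1}\to C_i)$. Then $\sum a_i\ge\dim F$, with equality if and only if every $c_i$ is injective. In that case $\dim C_i=a_1+\dots+a_i$.*

*Proof.* We have $a_i\ge\dim c_i(C_i)-\dim c_{i-1}(C_{i-1})$, with equality if all the maps $c_j$ are injective. Conversely, equality for all $i$ gives $\dim c_i(C_i)=a_1+\dots+a_i\ge\dim C_i$. ∎

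## 3. Results quoted from the literature

For modules $Y,Y'$ of $G_a,G_b$, write $Y\times Y'$ for the $G_{a+b}$-module obtained by Harish-Chandra induction from the block upper triangular parabolic subgroup. When $q=1$, induce from $S_a\times S_b$. This operation is associative.

For $n\ge1$, let $Q_n=RG_{n-1}\times\mathbf 1=R[\Omega_{(1)}]$, where $\mathbf 1$ is the trivial $G_1$-module. Let $J_n$ be the trace ideal of $Q_n$, put $J_0=0$, and define
$$B_n=RG_n/J_n.$$
For $n\ge1$ the ideal $J_n$ is generated by the sum of a subgroup, so $B_n$ commutes with base change. Let $b_n$ be its dimension in characteristic zero. If $q=1$, then $B_n=0$ for $n\ge1$.

**(F1) Ordinary characters** (Green [Gr]; see also [Z]). Let $q>1$. Call an ordinary irreducible representation of $G_n$ *$\mathbf 1$-free* if $\mathbf 1$ is not in its cuspidal support. Equivalently, it is not a constituent of $Q_n$. Equivalently, its semisimple label has no eigenvalue $1$.

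The irreducible representations of $G_n$ are, without repetition, the $\sigma\times\chi^\lambda$. Here $|\lambda|\le n$, $\chi^\lambda$ is the unipotent representation of $G_{|\lambda|}$ (with $\chi^{(m)}$ trivial), and $\sigma$ is a $\mathbf 1$-free irreducible representation of $G_{n-|\lambda|}$.

Thus $b_s$ is the sum of the squares of the $\mathbf 1$-free degrees of $G_s$, and
$$d_\lambda:=\binom{n}{|\lambda|}_q^2\chi^\lambda(1)^2\,b_{n-|\lambda|}\qquad\text{satisfies}\qquad\sum_{|\lambda|\le n}d_\lambda=|G_n|.\tag{3.1}$$
This also holds for $q=1$, with $\chi^\lambda$ the Specht character.

**(F2) James's kernel intersection theorem** ([J1, Corollary 17.18] for $q=1$; [J2, Theorem 15.19 and §16] for $q>1$). Let $k$ be algebraically closed with $q\ne0$ in $k$. For $\lambda\vdash m$, let $F^\lambda$ be the permutation $kG_m$-module on flags of type $\lambda$. The common kernel of all homomorphisms $F^\lambda\to F^\mu$, with $\mu\vdash m$ and $\mu\triangleright\lambda$, is contained in the Specht module. The Specht module has dimension $\chi^\lambda(1)$.

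**(F3) Independence of the parabolic** (Howlett–Lehrer [HL]). If $q\in R^\times$, then $Y\times Y'\cong Y'\times Y$.

For the last fact, let $q>1$ and let $\ell\nmid q$ be prime. Let $\mathcal O$ be the valuation ring of $\overline{\mathbb Q}_\ell$, with residue field $k=\overline{\mathbb F}_\ell$. Fix a nontrivial character $\psi:\mathbb F_q\to\mathcal O^\times$. Let $U_n$ be the upper unitriangular group, with character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $e_n\in\mathcal OU_n$ be the corresponding idempotent, and put $E_n=e_n\mathcal OG_ne_n$.

The ordinary irreducible representations not killed by $e_n$ are called *generic*. They are labelled $\pi_s$ by the semisimple classes $s$ of $G_n$, and $\dim e_n\pi_s=1$. So $E_n$ is a ring of functions on these classes. The generic constituent of $\pi_s\times\mathbf 1$ is $\pi_{\operatorname{diag}(s,1)}$.

**(F4) The integral Gelfand–Graev algebra** (Helm and Moss, see [He]; in this form Li–Shotton [LS, Main Theorem]). The ring of functions $E_n$ is the $\mathcal O$-span of the Brauer characters of $\overline{\mathbb F}_qG_n$-modules.

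Simple $\overline{\mathbb F}_qG_n$-modules are restrictions of algebraic representations, by Steinberg's theorem. So (F4) says that $E_n$ is the image of $\mathcal O[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}$ under evaluation at the Brauer lifts of the eigenvalues of $s$.

## 4. The algebra $B_n$ is torsion-free

Keep the notation of (F4). The *rank* of an $\mathcal O$-module is its dimension after tensoring with $\overline{\mathbb Q}_\ell$. Finitely generated torsion-free $\mathcal O$-modules are free.

**Proposition 4.1.** *Over $\mathcal O$, the module $B_n$ is free. Consequently $\dim_k(kG_n/J_n)=b_n$.*

*Proof.* We have $B_0=\mathcal O$ and $B_1=\mathcal OG_1/\mathcal O\widehat{G_1}$, and both are free. Let $n\ge2$ and argue by induction. Write $G=G_n$ and $e=e_n$.

**Step 1. Proper Harish-Chandra restrictions of $B_n$ are torsion-free.**

Let $P=LN$ be a standard parabolic subgroup with $L=G_a\times G_b$ and $a,b\ge1$. Put $e_N=\widehat N/|N|$ and
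$$I=J_a\otimes\mathcal OG_b+\mathcal OG_a\otimes J_b\subseteq\mathcal OL.$$

We first show that $e_NI\subseteq J_n$. The ideal $I$ is a sum of homomorphic images of $Q_a\otimes\mathcal OG_b$ and $\mathcal OG_a\otimes Q_b$. Applying $\mathcal OGe_N\otimes_{\mathcal OL}-$ shows that $\mathcal OGe_NI$ is a sum of homomorphic images of $Q_a\times\mathcal OG_b$ and $\mathcal OG_a\times Q_b$. By (F3), each of these two modules has the form $Y\times\mathbf 1$ with $Y$ a cyclic $\mathcal OG_{n-1}$-module. So each is a quotient of $Q_n$, which proves the inclusion.

Consequently there is a surjection of right $\mathcal OG$-modules
$$Z:=(B_a\otimes B_b)\otimes_{\mathcal OL}e_N\mathcal OG\longrightarrow e_NB_n,$$
with kernel $ZJ_n$. By induction, $Z$ is $\mathcal O$-free. Its ordinary constituents are $\mathbf 1$-free, since cuspidal supports concatenate under Harish-Chandra induction. So $ZJ_n$ is torsion, hence zero. Thus $e_NB_n\cong Z$ is torsion-free.

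The anti-automorphism $g\mapsto g^{-1}$ preserves $J_n$ and $e_N$. So $B_ne_N$ is torsion-free too.

**Step 2. There is a natural surjection $\rho:E_n\to E_{n-1}$.**

For $\mathcal OG_{n-1}$-modules $Y$ there is a natural isomorphism
$$e(Y\times\mathbf 1)\cong e_{n-1}Y.\tag{4.1}$$
This is the familiar heredity of Whittaker vectors, and we recall the proof. The module $Y\times\mathbf 1$ is a direct sum of copies of $Y$ indexed by the hyperplanes of $V$. The $U_n$-orbits of hyperplanes are represented by $H_i=\langle v_j:j\ne i\rangle$, where $v_1,\dots,v_n$ is the standard basis. For $i>1$, the root subgroup in position $(i-1,i)$ acts trivially on the summand at $H_i$, so that orbit contributes nothing. The stabiliser of $H_1$ is the lower right copy of $U_{n-1}$, and this orbit contributes $e_{n-1}Y$.

Put $M=\mathcal OG_{n-1}e_{n-1}\times\mathbf 1$. It is a direct summand of $Q_n$, and it has a commuting right action of $E_{n-1}$. By (4.1), $eM$ is free of rank one over $E_{n-1}$. Choose a generator $m_0$ and define $\rho$ by
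$$xm_0=m_0\rho(x)\qquad(x\in E_n).$$

Specialising $E_{n-1}$ at a semisimple class $s$ turns $M$ into $\pi_s\times\mathbf 1$. Therefore $\rho(x)(s)=x(\operatorname{diag}(s,1))$. By (F4), $\rho$ is induced by putting $x_n=1$ in symmetric Laurent polynomials. On elementary symmetric polynomials this substitution gives
$$\varepsilon_i\mapsto\varepsilon_i+\varepsilon_{i-1}\quad(1\le i<n),\qquad \varepsilon_n^{-1}\mapsto\varepsilon_{n-1}^{-1}.$$
Hence $\rho$ is surjective.

**Step 3. $eB_ne$ is torsion-free.**

Let $\tau:\mathcal OG\to\mathcal O$ be the coefficient of the identity. Define $t:E_n\to E_n^*$ by $t(y)(x)=\tau(xy)$. This map is injective, since $\tau(gy)=\tau(ege\,y)$ for $g\in G$ and $y\in E_n$.

Given $\eta\in E_{n-1}^*$, define $\varphi\in M^*$ by $\varphi(m)=\eta(z)$, where $em=m_0z$. The element $f=\sum_g\varphi(g^{-1}m_0)g$ lies in the trace ideal of $M$, hence in $J_n$. For $x\in E_n$,
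$$t(efe)(x)=\tau(xf)=\varphi(xm_0)=\eta(\rho(x)).$$
Thus $t(eJ_ne)$ contains $D:=\rho^*(E_{n-1}^*)$.

By Step 2, $D$ is a direct summand of $E_n^*$, and its rank is the number of semisimple classes of $G_{n-1}$. The rank of $eJ_ne$ is the number of generic representations that are not $\mathbf 1$-free. This is the number of semisimple classes of $G_n$ with eigenvalue $1$, so the two ranks agree.

It follows that $t(eJ_ne)=D$. Therefore $eB_ne=E_n/eJ_ne$ embeds in the free module $E_n^*/D$.

**Step 4. Conclusion.**

Call a $kG$-module *cuspidal* if it is killed by every $e_N$ as in Step 1. A nonzero cuspidal module $Y$ satisfies $eY\ne0$. We recall the argument, which goes back to Gelfand.

Let $U^{(j)}\le U_n$ be the subgroup supported in column $j$. Let $Y_j$ be the subspace on which $U^{(j+1)}\cdots U^{(n)}$ acts by $\psi$, so that $Y_n=Y$ and $Y_1=eY$. Suppose $j\ge2$ and $Y_j\ne0$. The space $Y_j$ is stable under $U^{(j)}\rtimes G_{j-1}$. A vector of $Y_j$ fixed by $U^{(j)}$ is fixed by the unipotent radical of type $(j-1,n-j+1)$, so it is zero. Hence a nontrivial character of $U^{(j)}$ occurs in $Y_j$. The group $G_{j-1}$ permutes these characters transitively, so $Y_{j-1}\ne0$.

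Now suppose that the torsion sub-bimodule $T$ of $B_n$ is nonzero. It has a simple subquotient, which by Nakayama's lemma is a simple $kG$-bimodule. This has the form $Y\otimes_kY'$, with $Y$ a simple left module and $Y'$ a simple right module. By Step 1, $e_NT=Te_N=0$, so both are cuspidal. Thus $eY\ne0$, and symmetrically $Y'e\ne0$. This gives $eTe\ne0$, contradicting Step 3. ∎

## 5. Proof of Theorem B

Allow $q=1$ again; then $\dim_kB_s=b_s$ holds trivially. By Lemma 2.1 it suffices to work over $k=\overline{\mathbb F}_\ell$ with $\ell\nmid q$.

List the partitions of size at most $n$ as $\lambda^1,\lambda^2,\dots$, so that more dominant partitions come first and $\Sigma$ is an initial segment. Put
$$C_i=C\Bigl(\bigoplus_{j\le i}k[\Omega_{\lambda^j}]\Bigr).$$
The last module is regular, so the last $C_i$ maps onto $k^{G_n}$. By Lemma 2.3 and (3.1), both assertions of the theorem will follow from
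$$\dim\operatorname{coker}(C_{i-1}\to C_i)\le d_{\lambda^i}.\tag{5.1}$$

Write $\lambda=\lambda^i$, $m=|\lambda|$ and $s=n-m$, and put
$$M=k[\Omega_\lambda]=kG_s\times F^\lambda.$$
The group $G_s$ acts on the right by changing the ordered basis, and this action commutes with $G_n$. Identify each permutation module with its dual by the standard bilinear form. Let $T\subseteq M$ be the sum of the images of all homomorphisms from earlier modules in the list.

The cokernel in (5.1) is a quotient of $M\otimes M$. Applying (2.1) to those homomorphisms and to their adjoints shows that $M\otimes T$ and $T\otimes M$ map to zero in it. Applying (2.1) to $h\in G_s$ identifies $xh\otimes yh$ with $x\otimes y$. So the cokernel is a quotient of the space of coinvariants
$$\bigl((M/T)\otimes(M/T)\bigr)_{G_s}.$$

We exhibit two submodules of $T$.

- Let $T'\subseteq F^\lambda$ be the sum of the images of all homomorphisms $F^\mu\to F^\lambda$ with $\mu\vdash m$ and $\mu\triangleright\lambda$. Then $kG_s\times T'\subseteq T$. The orthogonal complement of $T'$ is the common kernel in (F2), so $\dim F^\lambda/T'\le\chi^\lambda(1)$.
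- If $s\ge1$, then $Q_s\times F^\lambda=k[\Omega_{(\lambda,1)}]$, where $(\lambda,1)$ is $\lambda$ with a part $1$ appended. Since $(\lambda,1)\triangleright\lambda$, we get $J_s\times F^\lambda\subseteq T$. For $s=0$ this inclusion is trivial.

Therefore $M/T$ is a quotient of $B_s\times(F^\lambda/T')$. As a right $G_s$-module, the latter is a direct sum of at most $\binom nm_q\chi^\lambda(1)$ copies of $B_s$. The space $(B_s\otimes B_s)_{G_s}$ is spanned by the image of $1\otimes B_s$, so by Proposition 4.1 it has dimension at most $b_s$. This proves (5.1). ∎

## 6. Proof of Theorem A

### Sufficiency in (1)

By Lemma 2.1 we may work over algebraically closed fields $k$ of positive characteristic. If $r\ge n$, then $V^r$ has a regular orbit, so $k[V^r]$ is balanced in every characteristic.

Let $r<n$ and $q\ne0$ in $k$. The set $\Sigma=\{\lambda:\lambda_1\ge n-r\}$ is upward closed. Both $V^r$ and $\bigsqcup_{\lambda\in\Sigma}\Omega_\lambda$ contain the orbit $\Omega_{(n-r)}$. Every point stabiliser in either set contains the pointwise stabiliser of an $r$-dimensional subspace, that is, the stabiliser of a point of $\Omega_{(n-r)}$. By Lemma 2.2(1), the two permutation modules have the same bicommutant, and Theorem B applies.

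This also shows that, when $q\in R^\times$, the bicommutant is free of rank $\sum_{\lambda_1\ge n-r}d_\lambda$.

If $(n,q)=(2,2)$, then $G_n=S_3$ acts on three points and one fixed point. The case $q=1$ therefore gives duality over every ring.

### Proof of (2)

Let $k$ be algebraically closed with $q\ne0$ in $k$. For $q=1$, a pointwise stabiliser is a smaller symmetric group with added fixed points, and (1) applies.

Let $q>1$, and fix a nontrivial character $\psi:\mathbb F_q\to k^\times$. We show by induction on $n$ that $k[V^r]$ is balanced for the pointwise stabiliser of every subspace $W$, for all $r\ge0$. The case $r=0$ is trivial, and the case $W=0$ is (1).

Otherwise write $V=W\oplus V'$. The stabiliser is $N\rtimes L$, where $N=\operatorname{Hom}(V',W)$ and $L=\mathrm{GL}(V')$. Regard an element of $V^r$ as a pair of linear maps $w:\mathbb F_q^r\to W$ and $v:\mathbb F_q^r\to V'$. Then $k[V^r]$ has the Fourier basis
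$$\beta(a,v)=\sum_w\psi(-\operatorname{tr}(aw))\,(w,v),\qquad a\in\operatorname{Hom}(W,\mathbb F_q^r).$$
For $f\in N$ and $h\in L$,
$$f\beta(a,v)=\psi(\operatorname{tr}(fva))\,\beta(a,v),\qquad h\beta(a,v)=\beta(a,hv).$$

The characters of $N$ are indexed by $\chi\in\operatorname{Hom}(W,V')$, and $L_\chi$ is the pointwise stabiliser of $\operatorname{im}\chi$. The $\chi$-eigenspace is the permutation $L_\chi$-module on $\{(a,v):va=\chi\}$. It is zero if $j=\operatorname{rank}\chi$ exceeds $r$.

If $j\le r$, its point stabilisers are the pointwise stabilisers of the subspaces $\operatorname{im}v$. These subspaces are exactly those of dimension at most $r$ in $V'$ that contain $\operatorname{im}\chi$. The $L_\chi$-set $(V')^{r-j}$ has the same point stabilisers. So the eigenspace is balanced, by induction and Lemma 2.2(1). Now apply Lemma 2.2(2).

For $\mathrm{AGL}_n=V\rtimes\mathrm{GL}(V)$, use the Fourier basis of $k[V^r]$ indexed by $(V^*)^r$. The eigenspace of $\chi\in V^*$ is the permutation module on
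$$\Bigl\{(\varphi_1,\dots,\varphi_r):\sum\varphi_i=\chi\Bigr\}\cong(V^*)^{r-1}.$$
We have just shown that this is balanced for the stabiliser of $\chi$ in $\mathrm{GL}(V^*)$. Apply Lemma 2.2(2) again.

### Necessity in (1)

Let $q$ be a power of a prime $p\notin R^\times$, with $1\le r<n$ and $(n,q)\ne(2,2)$. We verify the hypothesis of Lemma 2.1(3) at $p$.

*Case $n\ge3$.* The trace ideal $J$ of $\mathbb Z[V^r]$ is generated by $\widehat K$, where $K$ is the pointwise stabiliser of an $r$-dimensional subspace $W$. The inverse-transpose automorphism sends $K$ to
$$K'=\{g:\operatorname{im}(g-1)\subseteq Y\}$$
for a subspace $Y$ of dimension $n-r$. It sends $J$ to the ideal $J'$ generated by $\widehat{K'}$.

Every matrix is conjugate to its transpose. So $G_n/K$ and $G_n/K'$ have the same permutation character, and $\mathbb QJ=\mathbb QJ'$. If $\mathbb ZG_n/J$ had no $p$-torsion, the same would hold for $J'$, and we would have $\mathbb Z_{(p)}J=\mathbb Z_{(p)}J'$.

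To refute this, consider the permutation module over $\mathbb F_p$ on independent $(n-r)$-tuples. The element $\widehat K$ does not annihilate it, because a basis of a complement to $W$ has trivial stabiliser in $K$.

On the other hand, let a tuple span $W'$. There are $0\ne y\in Y$ and $0\ne\varphi\in V^*$ with $\varphi(W')=0$ and $\varphi(y)=0$. Indeed, if $n-r\ge2$, choose $\varphi$ first and then $y\in Y\cap\ker\varphi$. If $n-r=1$, use $\dim(W'+Y)\le2<n$. The transvection $v\mapsto v+\varphi(v)y$ has order $p$, lies in $K'$ and fixes the tuple. So $\widehat{K'}$ annihilates the module. Hence $\widehat K\notin\mathbb Z_{(p)}J'$, as required.

*Case $n=2$, $r=1$, $q>2$.* Let $k$ be algebraically closed of characteristic $0$ or $p$. The scalar matrices decompose $k[V\setminus0]$ into $q-1$ eigenspaces of dimension $q+1$. The eigenspace of the trivial character is the sum of a trivial module and a module of dimension $q$.

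In characteristic zero that last module and the other $q-2$ eigenspaces are irreducible and pairwise non-isomorphic. So the image of the group algebra has dimension
$$1+q^2+(q-2)(q+1)^2.$$
In characteristic $p$, one of those $q-2$ eigenspaces consists of the functions homogeneous of degree one. It is reducible, since it contains the two-dimensional space of linear forms. So the image of the group algebra is strictly smaller. ∎

## 7. Wreath products

Fix a field $k$ of characteristic $\ell$.

### A graded criterion

We attach to a permutation group $(G,X)$ a graded algebra $A(G)$. The construction is in the spirit of the orbit harmonics quotients of Rhoades [Rh] and Liu [Liu].

Let $P=k[t_{xx'}:x,x'\in X]$. For tuples $x,x'\in X^i$, write $[x|x']=\prod_at_{x_ax'_a}$. For $i,j\ge0$, a $G$-stable set $Z\subseteq X^i\times X^j$, and tuples $x\in X^i$, $z\in X^j$, put
$$\operatorname{rel}(Z;x,z)=\sum_{x':(x',z)\in Z}[x|x']-\sum_{z':(x,z')\in Z}[z'|z].$$
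Its *leading form* is its homogeneous component of degree $\max(i,j)$. Let $A(G)$ be the quotient of $P$ by the span of all leading forms. This span is an ideal, as one sees by replacing $Z$ with its product with a diagonal.

By (2.1), $C(\bigoplus_{i\le r}k[X^i])$ is the quotient of $P_{\le r}$ by the span of the $\operatorname{rel}(Z;x,z)$ with $i,j\le r$. Here the relations coming from place permutations account for the commutativity of the variables. So $A(G)$ is the direct sum of the successive cokernels of these spaces as $r$ increases. Lemmas 2.2(1) and 2.3 give
$$\dim A(G)\ge|G|,\quad\text{with equality if and only if every }k[X^r]\text{ is balanced.}\tag{7.1}$$

We need two properties. Let $w\in X^d$, with stabiliser $G_w$. Let $g\in G$ act on $P$ by $t_{xx'}\mapsto t_{x,gx'}$.

**(P1)** *If $w'\notin Gw$, then $[w|w']=0$ in $A(G)$.*

Indeed, if $Z$ is the diagonal of the orbit $Gw$, then $\operatorname{rel}(Z;w,w')=-[w|w']$.

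**(P2)** *The map $f\mapsto[w|gw]\,g(f)$ induces a linear map $A(G_w)\to A(G)$.*

Indeed, for a $G_w$-stable set $Z$, put
$$\widetilde Z=\{((hw,hx),(hw,hz)):h\in G,\ (x,z)\in Z\}.$$
Then $[w|gw]\,g(\operatorname{rel}(Z;x,z))=\operatorname{rel}(\widetilde Z;(w,x),(gw,gz))$.

### Proof of Theorem C

We treat a slightly more general construction. Let $(K,Y)$ be a permutation group, and let $(H_y,X_y)_{y\in Y}$ be permutation groups depending only on the $K$-orbit of $y$. Then
$$G=\Bigl(\prod_yH_y\Bigr)\rtimes K\quad\text{acts on}\quad\Omega=\{(y,x):y\in Y,\ x\in X_y\}.$$
Let $\pi:\Omega\to Y$ be the projection. A constant family gives a wreath product, and $K=1$ gives a direct product. We show that $G$ is $\ell$-good if and only if $K$ and all the $H_y$ are.

**Sufficiency.** The pointwise stabiliser of $T\subseteq\Omega$ is a group of the same form, built from $K_{\pi T}$ and pointwise stabilisers in the $H_y$. By (7.1), it therefore suffices to prove $\dim A(G)\le|G|$.

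Taking $Z=\{(a,b):\pi a=\pi b\}$ shows that in $A(G')$, for any subgroup $G'\le G$,
$$\sum_{\pi b'=y'}t_{ab'}=\sum_{\pi a'=y}t_{a'b}\qquad\text{whenever }\pi a=y,\ \pi b=y'.$$
The common value depends only on $y$ and $y'$. Call it $u_{yy'}$.

*(i) If $G'\le G$ maps into $K'\le K$, then $t_{yy'}\mapsto u_{yy'}$ defines a homomorphism $A(K')\to A(G')$.*

Indeed, the leading forms for a $K'$-stable set $Z\subseteq Y^i\times Y^j$ map to leading forms for its full preimage in $\Omega^i\times\Omega^j$.

For $y,y'$ in the same orbit, let $A_{yy'}\subseteq A(G)$ be the unital subalgebra generated by the $t_{(y,x),(y',x')}$.

*(ii) The map $t_{xx'}\mapsto t_{(y,x),(y',x')}$ defines a surjection $A(H_y)\to A_{yy'}/u_{yy'}A_{yy'}$.*

Let $Z\subseteq X_y^i\times X_y^j$ be $H_y$-stable, and suppose first that $i,j\ge1$. Let $\widetilde Z$ consist of the pairs of tuples that lie together in a single fibre over the orbit $Ky$ and whose fibre coordinates belong to $Z$. This set is $G$-stable, and $\operatorname{rel}(Z;x,z)$ maps to $\operatorname{rel}(\widetilde Z;(y,x),(y',z))$.

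If $j=0<i$, replace $Z$ by $Z\times X_y$. For $i\ge2$ this leaves the leading form unchanged. For $i=1$ it changes it by a scalar multiple of $\sum_{z'}t_{z'z}$, which maps to $u_{yy'}$. The case $i=0<j$ is symmetric, and the relation for $i=j=0$ is zero. This proves (ii).

By hypothesis, $\dim A(H_y)=|H_y|$. So (ii) and induction on degree show that $A_{yy'}$ is generated as a $k[u_{yy'}]$-module by $1$ and a set $D_{yy'}$ of at most $|H_y|-1$ monomials of positive degree. If $y,y'$ lie in different orbits, the corresponding variables vanish by (P1), and we put $D_{yy'}=\emptyset$.

Let $k[u]\subseteq A(G)$ be the subalgebra generated by all the $u_{yy'}$. Then $A(G)$ is generated as a $k[u]$-module by the products that use at most one element of each $D_{yy'}$.

By (P1), a nonzero such product has the form $[w|gw]$ with $g\in G$. Let $\kappa\in K$ be the image of $g$, and let $S$ be the set of entries of $\pi w$. The pairs $(y,y')$ used in the product are precisely the $(y,\kappa y)$ with $y\in S$. So for a given $S$, the number of nonzero products is at most
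$$[K:K_S]\prod_{y\in S}(|H_y|-1).$$

By (i) and (P2) there are linear maps $A(K_S)\to A(G_w)\to A(G)$. Since $g$ sends $u_{yy'}$ to $u_{y,\kappa y'}$, the image of the composite is $k[u]\,[w|gw]$. This space therefore has dimension at most $\dim A(K_S)=|K_S|$. Summing over all the products gives
$$\dim A(G)\le\sum_{S\subseteq Y}|K|\prod_{y\in S}(|H_y|-1)=|K|\prod_{y\in Y}|H_y|=|G|.$$

**Necessity.** Suppose $G$ is $\ell$-good. Each pointwise stabiliser in $H_y$ is, after adding fixed points, a pointwise stabiliser in $G$. So $H_y$ is $\ell$-good.

Let $S\subseteq Y$, and let $G'$ be the pointwise stabiliser of $\pi^{-1}(S)$. It contains $K_S$ and maps onto $K_S$. Let $\theta$ lie in the bicommutant of $K_S$ on $k[Y^r]$. The $K_S$-sets $Y^r$ and $\Omega^r$ have the same point stabilisers. By Lemma 2.2(1), $\theta$ extends to an element $(\theta,\theta')$ of the bicommutant of $K_S$ on $k[Y^r]\oplus k[\Omega^r]$.

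Now $\theta'$ commutes with $\operatorname{End}_{G'}(k[\Omega^r])$, so it is the action of some $a\in kG'$. The map $\pi:k[\Omega^r]\to k[Y^r]$ is surjective, and $\pi\theta'=\theta\pi$. Hence $\theta$ is the action of the image of $a$ in $kK_S$. ∎

### Proof of Corollary D

By Theorem A, symmetric groups are $\ell$-good for every $\ell$. By Lemma 2.2(1), so is any group acting regularly on itself. Theorems A and C and Lemma 2.1 therefore show that $R[X^r]$ is balanced in all three cases.

It remains to see that each diagram algebra maps onto the centraliser of the group. This is the usual triangularity argument. A diagram acts by the $0$–$1$ matrix of those $2r$-tuples $(x_1,\dots,x_{2r})$ that satisfy a system of conditions. In the three cases, the allowed conditions are:

- the linear relations $\sum a_ix_i=0$;
- "$x_i=x_j$" and "$x_i$ and $x_j$ lie in the same block";
- $x_i=x_jh$ with $h\in H$.

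In each case two tuples lie in the same orbit if and only if they satisfy exactly the same conditions. So the diagram given by all the conditions that hold on an orbit acts as the matrix of that orbit, plus the matrices of orbits satisfying strictly more conditions. By unitriangularity, the diagrams span the centraliser over any ring. ∎
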